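# Overfitted Mixed Membership Models: A Phase Transition and the Number of Features

Claude

*Autonomous unpublished manuscript*

## Abstract

Mixed membership models describe each observation as a blend of latent features, and the number of features is rarely known. We determine the asymptotic behavior of the posterior when a functional mixed membership model is fitted with too many features and too many eigenfunctions. The allocations are unobserved, their Dirichlet concentration is unknown, and the parameter space is not compact. For generic true features of sufficiently low rank, the Dirichlet hyperparameter has a sharp threshold at half the dimension of one feature. Below it, surplus features are emptied at the exact rate $N^{-1/2}$, and the remaining features recover the true means and cross-covariances at the parametric rate. Above it, surplus features keep their weight and duplicate true features at a distance of exact order $N^{-1/4}$. We compute the log marginal likelihood of every overfitted model up to a bounded term. It follows that Bayes factors consistently select both the number of features and the number of eigenfunctions. The same transition holds for latent Dirichlet allocation with sufficiently long documents.

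## 1 Introduction

A finite mixture assigns every unit to one of several subpopulations. A mixed membership model instead gives every unit its own vector of proportions (Pritchard et al., 2000; Blei et al., 2003). Marco et al. (2022) brought this idea to functional data by writing each curve as a convex combination of $K$ dependent Gaussian processes, called features. The features are the objects of scientific interest. It therefore matters whether the data determine them, and what happens when $K$ is chosen too large.

Marco et al. (2022) proved weak posterior consistency given the allocations, and regarded the case of unknown allocations as out of reach. They found that information criteria tend to overestimate $K$, and they closed by asking for a theory of overfitted models. For finite mixtures, Rousseau and Mengersen (2011) provide such a theory: the posterior empties extra components when the Dirichlet hyperparameter is below half the dimension of a component. Their argument uses the linearity of a mixture in its weights. In a mixed membership model the weights are the parameters of a latent distribution, and an extra feature enters every observation.

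Several related results are available. Marco et al. (2024) proved identifiability with the allocations treated as fixed parameters, under separability-type conditions. Dharmawan and Chin (2026) proved identifiability with latent allocations for scalar data and two independent features. Chakraborty and Nguyen (2026) used the geometry of low-dimensional supports to study mixtures of noisy polytopes. For categorical data, Nguyen (2015) obtained contraction rates for the convex hull of the topics. Do et al. (2025) obtained Wasserstein rates for overfitted topic models through a correspondence with mixtures at a given total concentration, and Nguyen and Ho (2026) treated unknown concentration with the correct $K$. Hayashi (2021) found the learning coefficient when a fixed set of documents has its proportions as parameters. To our knowledge, neither the emptying threshold nor the order of the overfitted marginal likelihood was known for a mixed membership model in which each new unit brings a new latent allocation.

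In this manuscript we obtain both. The main step is an inverse bound, valid on the whole parameter space, which shows that the effect of a surplus feature cannot be cancelled by changing the other parameters. We prove it by contradiction, as Chen (1995) and Nguyen (2013) did for mixtures. We also borrow the use of squared polynomials that vanish on a support (Lindsay, 1989) and the transform of Dirichlet means due to Cifarelli and Regazzini (1990).

Section 2 describes the model and states the inverse bound. Section 3 gives the marginal likelihood, the phase transition and the selection results. Section 4 treats topic and admixture models, and Section 5 discusses the scope of the results. All proofs are in the Supplementary Materials that follow.

## 2 Functional Mixed Membership with Latent Allocations

Curve $i$ is observed at $n_i$ points, and $S_i\in\mathbb R^{P\times n_i}$ contains the values of $P$ basis functions at those points. Feature $j$ is a matrix $\theta_j=[\nu_j,\Phi_j]\in\mathbb R^{P\times(M+1)}$, which holds the coefficients of its mean and of $M$ scaled eigenfunctions. Its dimension is
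$$d=P(M+1).$$
For $i=1,\dots,N$, the model of Marco et al. (2022) is
$$Y_i=S_i'X_i+\sigma\epsilon_i,\qquad X_i=\Theta_i\xi_i,\qquad \Theta_i=\sum_{j=1}^K Z_{ij}\theta_j,\qquad \xi_i=(1,\chi_i')', \tag{1}$$
where $Z_i\sim\mathrm{Dir}(\alpha)$, $\chi_i\sim\mathcal N(0,I_M)$ and $\epsilon_i\sim\mathcal N(0,I_{n_i})$ are independent and unobserved.

We write $a=\sum_j\alpha_j$ for the concentration and $\pi_j=\alpha_j/a$ for the average membership in feature $j$. Let $\nu$ and $\Phi$ be the vertical stacks of the $\nu_j$ and the $\Phi_j$. Then $\Sigma=\Phi\Phi'$ encodes all covariance and cross-covariance functions. The parameter is $\omega=(\alpha,\theta_1,\dots,\theta_K,\sigma^2)$, and $p_{\omega,i}$ is the density of $Y_i$ with the latent variables integrated out. This density is unchanged by a *rotation*, which replaces every $\Phi_j$ by $\Phi_jO$ for one orthogonal matrix $O$.

The data come from (1) with $K_0$ features and $M_0$ eigenfunctions, and the index $0$ marks true quantities. When $M>M_0$, true features are padded with zero columns where necessary. All norms are Euclidean. Constants may depend on the truth, the prior, the design bounds and $(K,M)$.

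**Assumption 1.** We have $P<n_i\le n_{\max}$, and the eigenvalues of $S_iS_i'$ are bounded away from $0$ and $\infty$, uniformly in $i$.

### 2.1 Regular Features

Some restriction on the truth is needed. The law of $X_i$ depends on the off-diagonal blocks of $\Sigma$ only through $\Sigma_{kl}+\Sigma_{lk}$, so a full-rank $\Sigma$ is not identifiable when $K,P\ge2$. We now give a condition that holds generically at low rank.

Put $\theta^0(z)=\sum_kz_k\theta^0_k$, and use the same notation for other arrays indexed by $k$. Let $A$ be the linear map from complex $K_0\times(M_0+1)$ matrices to $\mathbb C^{1+P}$ determined by
$$A(zx')=\big((\mathbf 1'z)x_0,\ \theta^0(z)x\big),\qquad x=(x_0,\dots,x_{M_0})'.$$
Let $\mathcal R$ be the set of matrices of rank at most one. Its tangent space at $zx'\ne0$ is $\mathcal T(z,x)=\{vx'+zb'\}$. We call $zx'\neq0$ *simple* if $A$ is injective on $\mathcal T(z,x)$ and no other element of $\mathcal R$ has the same image. The true features are *regular* if the following hold:

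- **(R1)** $A(w)\ne0$ for every nonzero $w\in\mathcal R$.
- **(R2)** For each coordinate vector $e_k$, the matrix $e_kx'$ is simple for some $x$.
- **(R3)** $A$ is injective on $\mathcal T(z,x)$ for all $(z,x)$ outside an algebraic set of codimension at least two.

These conditions hold whenever $A$ is injective, for example when the true means and eigenfunctions are all linearly independent. The next lemma shows that far fewer basis functions suffice.

**Lemma 2.1.** *Let $K_0\ge2$, $M_0\ge1$ and $P\ge K_0+M_0$. Then all $(\theta^0_1,\dots,\theta^0_{K_0})$ outside a proper algebraic set are regular.*

The inequality says that the noise-free curves, which have $K_0+M_0-1$ degrees of freedom, do not fill the span of the basis. It holds in every simulation and case study of Marco et al. (2022).

**Assumption 2.** We have $K_0\ge2$, $M_0\ge1$, $\sigma_0^2>0$ and $\alpha^0\in(0,\infty)^{K_0}$, and the true features are regular.

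The fitted orders are unrestricted. In particular, we allow $K>P$ and the saturated choice $M=KP$.

### 2.2 Identifiability of Overfitted Models

A *grouping* $\tau$ divides the fitted features into $K_0$ labeled groups and names a feature of largest weight $\alpha_j$ in each group as its *leader*. The other $J=K-K_0$ features are *surplus*. Let $k(j)$ be the group of feature $j$, and let $\Delta_j$ be $\theta_j$ minus the leader of that group. We call $j$ *near* if $|\Delta_j|\le1$, so leaders are near.

Let $\bar\alpha_k$ be the total weight of group $k$, and let $\bar\theta_k=[\bar\nu_k,\bar\Phi_k]$ be the $\alpha$-weighted average of its near features. With $\bar\Sigma=\bar\Phi\bar\Phi'$, define
$$D_\tau=|\bar\alpha-\alpha^0|+|\bar\nu-\nu^0|+|\bar\Sigma-\Sigma^0|+\sum_{j\text{ surplus}}s_j,\qquad s_j=\alpha_j\log(1+|\Delta_j|^2),$$
$$D(\omega)=\min\Big\{1,\ |\sigma^2-\sigma_0^2|+\min_\tau D_\tau\Big\}.$$
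The cost $s_j$ is small if feature $j$ has little weight or if it nearly duplicates its leader. If $K<K_0$ there is no grouping and $D=1$. If $M<M_0$, then $D$ is bounded away from zero, because (R1) implies that $\Sigma^0$ has rank $M_0$.

**Theorem 2.2.** *Under Assumption 2, for every $(K,M)$ there are $\kappa>0$ and finitely many real Schwartz functions $g_l$ on $\mathbb R^P$, with compactly supported Fourier transforms, such that for all $\omega$,*
$$\max_l|\mathbb E_\omega g_l(X)-\mathbb E_0g_l(X)|\ \ge\ \kappa\min\{1,\min_\tau D_\tau\}.$$

In particular, the only way to reproduce the true law is to rotate the true features and split their weights among exact copies. Hence $K_0$, $M_0$, $\alpha^0$, the means and all cross-covariances are identifiable up to labeling. The rescaling problem of Marco et al. (2022) does not arise once the Dirichlet law is taken as part of the sampling model, and no curve needs to belong entirely to one feature.

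### 2.3 Prior Distributions

**Assumption 3.** Under the prior $\Pi$, the parameters $\pi,a,\sigma^2,\theta_1,\dots,\theta_K$ are independent, and $\pi\sim\mathrm{Dir}(c,\dots,c)$ for some $c>0$. Each of the others has a continuous, positive probability density on $(0,\infty)$ or $\mathbb R^d$.

This allows the exponential, inverse gamma and multiplicative gamma process priors of Marco et al. (2022). Their random walk prior on $\nu_j$ is flat in the direction $\mathbf 1$, and it must be completed by a proper prior in that direction. Without this change the posterior does not exist for $K\ge2$. Indeed, if $\nu_K$ is shifted by $t\mathbf 1$, the likelihood of each curve is at least a multiple of $\Pr(Z_{iK}\le1/t)\asymp t^{-\alpha_K}$. The integral over $t$ then diverges whenever $\alpha_K\le1/N$.

## 3 Posterior Inference

Throughout this section Assumptions 1–3 hold. We write $\Pi_N$ for the posterior and $m_N(K,M)=\int\prod_ip_{\omega,i}(Y_i)\,d\Pi(\omega)$ for the marginal likelihood.

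### 3.1 The Marginal Likelihood

The number of identifiable parameters of the true model is
$$d_0=1+K_0+K_0P(M_0+1)-M_0(M_0-1)/2.$$
For $K\ge K_0$ and $M\ge M_0$, define
$$\lambda(K,M)=\frac{d_0}2+\frac{(M-M_0)(K_0P-M_0)}4+\frac{K-K_0}2\min\Big\{c,\frac d2\Big\}, \tag{2}$$
and put $\mathcal M(\epsilon)=\epsilon^{2\lambda}\{\log(1/\epsilon)\}^{J\mathbb 1\{c=d/2\}}$.

**Lemma 3.1.** *Let $K\ge K_0$ and $M\ge M_0$. For all small $\epsilon$, we have (1) $\Pi(D\le\epsilon)\asymp\mathcal M(\epsilon)$, and (2) there is a set $\mathcal B(\epsilon)$ with prior mass of order $\mathcal M(\epsilon)$ on which $\mathrm{KL}(p_{0,i},p_{\omega,i})\le C\epsilon^2$ for all $i$.*

**Theorem 3.2.** *If $K\ge K_0$ and $M\ge M_0$, then*
$$\log m_N(K,M)=\sum_{i=1}^N\log p_{0,i}(Y_i)-\lambda(K,M)\log N+(K-K_0)\mathbb 1\{c=d/2\}\log\log N+O_P(1).$$
*Otherwise, $m_N(K,M)/\prod_ip_{0,i}(Y_i)=O_P(e^{-\kappa N})$ for some $\kappa>0$.*

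Thus (2) is the learning coefficient in the sense of Watanabe (2009). Its second term parallels the cost of redundant factors in factor analysis (Drton et al., 2025). Its third term shows that each surplus feature takes the cheaper of two routes: emptying costs $c/2$, and duplication costs $d/4$.

### 3.2 Emptying and Duplication

We say that a quantity $x\ge0$ has *order at most* $b_N$ if
$$\lim_{C\to\infty}\limsup_{N\to\infty}\mathbb E_0\Pi_N(x>Cb_N)=0.$$
It has *exact order* $b_N$ if the same also holds for the event $x<b_N/C$. Leaders and surplus features refer to a grouping that minimizes $D_\tau$.

**Theorem 3.3.** *Let $K\ge K_0$ and $M\ge M_0$. For every $c>0$, $D$ has order at most $N^{-1/2}$, and every surplus cost $s_j$ has exact order $N^{-1/2}$. Moreover:*

1. *If $c<d/2$, every surplus $\pi_j$ has exact order $N^{-1/2}$. The errors in the weights, means, covariances and cross-covariances of the $K_0$ heaviest features have order at most $N^{-1/2}$.*
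2. *If $c>d/2$, every surplus $\pi_j$ has exact order $1$, and $|\Delta_j|$ has exact order $N^{-1/4}$.*
3. *If $c=d/2$, then*
$$\lim_{\eta\downarrow0}\limsup_{N\to\infty}\mathbb E_0\Pi_N\big(\text{some surplus }\pi_j\notin[N^{-1/2+\eta},N^{-\eta}]\big)=0.$$

Surplus features are therefore emptied if and only if $c\le d/2$. The case $K=K_0$ gives posterior consistency with unknown allocations, at the parametric rate, for every $M\ge M_0$.

### 3.3 Choosing the Number of Features

**Corollary 3.4.**

1. *For every $c>0$ and every prior on a finite set of pairs $(K,M)$ that charges $(K_0,M_0)$, the posterior probability of $(K_0,M_0)$ tends to one in probability.*
2. *In a single fit with $K\ge K_0$, $M\ge M_0$ and $c<d/2$, retain the features with $\pi_j>N^{-1/4}$. With posterior probability tending to one, exactly $K_0$ features are retained, and their joint covariance matrix has exactly $M_0$ eigenvalues above $N^{-1/4}$.*
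3. *If $P\ge K_0+M_0$, then part 1 extends to any prior on all pairs $(K,M)$ that charges $(K_0,M_0)$, for Lebesgue-almost every true parameter.*

In the second simulation study of Marco et al. (2022), $P=8$ and $M=3$, so the threshold is $c=16$. With $c=1$, each surplus feature lowers the log marginal likelihood by $\frac12\log N$. A count of its parameters would suggest $\frac{33}2\log N$.

## 4 Topic and Admixture Models

The arguments also apply to latent Dirichlet allocation. Let the vocabulary have $P+1$ words, and identify a topic $\theta_j$ with a point of the open probability simplex in $\mathbb R^P$. Given $X_i=\sum_jZ_{ij}\theta_j$, document $i$ consists of $n_i$ independent words drawn from $X_i$. The prior is as in Assumption 3, without $\sigma^2$, and with topic densities that are continuous and positive on the open simplex.

**Theorem 4.1.** *Suppose that the $K_0\ge2$ true topics are affinely independent and give every word positive probability. For every $K_{\max}$ there is a finite $n_*$, depending on the truth, with the following property. If $n_*\le n_i\le n_{\max}$, then Theorems 3.2 and 3.3 and parts 1 and 2 of Corollary 3.4 hold for $K\le K_{\max}$, with $M=M_0=0$, $d=P$ and $d_0=K_0(P+1)$.*

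The threshold is about half the size of the vocabulary, so customary values of $c$ lie in the emptying regime. This agrees with the empirical finding of Wallach et al. (2009) that learning an asymmetric $\alpha$ makes topic models robust to an excess of topics.

## 5 Discussion

The results support a simple practice. One may fit generous values of $K$ and $M$, take $c<P(M+1)/2$, and interpret the features that keep their weight. Asymptotically these are the true features, and overfitting does not slow their rate of estimation.

The results have several limits. They assume a correctly specified model with fixed $P$ and bounded $n_i$, so individual allocations remain uncertain even as $N$ grows. The functional results do not cover $K_0=1$, $M_0=0$ or $P<K_0+M_0$. The constant $\kappa$ and the length $n_*$ come from compactness and are not explicit. Finally, the calculations of Dharmawan and Chin (2026) for scalar data suggest that the asymptotic regime may require large samples when the features are poorly separated.

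## Supplementary Materials

## A Proofs

### A.1 Proof of Lemma 2.1

Put $q=K_0+M_0-1<P$, so that $\mathcal R$ is irreducible of dimension $q+1$. Write $A=(A_0,A_1)$, where $A_0$ is the first coordinate. As the features vary over complex values, $A_1$ ranges over all linear maps into $\mathbb C^P$.

For fixed $w\ne0$, the condition $A_1w=0$ has codimension $P$. Hence a generic $A_1$ annihilates no nonzero element of a given variety of dimension at most $q$. We apply this to
$$\mathcal R\cap\ker A_0,\qquad\{w-e_ke_0':w\in\mathcal R,\ A_0w=1\},\qquad\mathcal T(e_k,e_0)\cap\ker A_0.$$
The first gives (R1), and the other two give (R2).

For (R3), discard the sets $\{z=0\}$, $\{x=0\}$ and $\{\mathbf 1'z=x_0=0\}$, which have codimension at least two. Elsewhere $\mathcal T(z,x)\cap\ker A_0$ has dimension $q$. The maps $A_1$ that are not injective on it form a set of codimension $P-q+1\ge2$. The bad triples $(z,x,A_1)$ thus have codimension at least two, and so does their fiber over a generic $A_1$.

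A proper complex algebraic set meets the real points in a proper algebraic set, which completes the proof. ∎

### A.2 Proof of Theorem 2.2

We first prove two lemmas on the support of $X^0$ and two lemmas on Dirichlet means. We then derive an expansion and give the main argument.

#### The support of the noise-free curves

Let $\mathcal A=\{z\in\mathbb R^{K_0}:\mathbf 1'z=1\}$, and let $T(z,\chi)=\theta^0(z)(1,\chi')'$ on $\mathcal A\times\mathbb R^{M_0}$ and on its complexification. Then $X^0=T(Z^0,\chi^0)$. Each $w\in\mathcal R$ with $A_0w=1$ is uniquely of the form $z(1,\chi')$, and then $Aw=(1,T(z,\chi))$. We call $(z,\chi)$ simple if this $w$ is simple.

The non-simple points of $\mathcal R$, including zero, form an algebraic cone. To see this, let $F$ be the vector of $2\times2$ minors. For nonzero $w\in\mathcal R$, we have $F(w+ty)=t\,dF_w(y)+t^2F(y)$, and $\ker dF_w$ is the tangent space. By (R1), $F(y)\ne0$ for nonzero $y\in\ker A$. So $w$ is non-simple exactly when $dF_w(y)$ and $F(y)$ are linearly dependent for some $y$ in the projective space of $\ker A$. Projection along a projective space preserves algebraic sets, which proves the claim. By (R2), the cone is a proper subset of $\mathcal R$.

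By (R1), $|w|\le C|Aw|$ on $\mathcal R$, and $A$ defines a morphism on the projectivization of $\mathcal R$. Therefore the complex image $\mathcal V$ of $T$ is an irreducible algebraic set of dimension $K_0+M_0-1$, and the image $\mathcal V_*$ of the non-simple points is a proper algebraic subset. On the simple points, $T$ is a proper holomorphic embedding into $\mathbb C^P\setminus\mathcal V_*$. The support of $X^0$ is Zariski dense in $\mathcal V$, and $X^0\notin\mathcal V_*$ almost surely. Let $\mathcal I$ be the ideal of polynomials that vanish on $\mathcal V$.

**Lemma A.1.** *Let $B(u,y)$ map a product of real affine spaces into $\mathbb R^P$. Suppose that $B$ is affine in each argument and that its image is a Zariski dense subset of $\mathcal V$. Then $B=T(\ell(u),\tilde\chi(y))$ or $B=T(\ell(y),\tilde\chi(u))$ for nonconstant real affine maps $\ell$ and $\tilde\chi$.*

*Proof.* Complexify $B$. Outside the proper algebraic set $B^{-1}(\mathcal V_*)$, there is a unique $w(u,y)\in\mathcal R$ with $Aw=(1,B)$. It is holomorphic, real at real points, and bounded by $C(1+|u|)(1+|y|)$. By Riemann's extension theorem and Liouville's theorem, it extends to a map that is affine in each argument.

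Write $w=z(1,\chi')$. Here $z$ is the first column of $w$ and $\chi$ lists the other column sums, so both are polynomial. Their degrees in $u$ sum to at most one, and so do their degrees in $y$. Neither is constant, since otherwise the image of $B$ would have smaller dimension than $\mathcal V$. ∎

**Lemma A.2.** *Let $B(z,x)$ be a real polynomial map into $\mathbb R^P$, homogeneous of degree $i$ in $z$ and $j$ in $x$, where $i,j\in\{0,1\}$. Suppose that $\nabla Q(X^0)\cdot B(Z^0,\xi^0)=0$ almost surely for all $Q\in\mathcal I$. Then, for $(i,j)=(0,0),(1,0),(0,1),(1,1)$ respectively,*
$$B=0,\qquad B=\Phi^0(z)b,\qquad B=\theta^0(v)x,\qquad B=\theta^0(Lz)x+\Phi^0(z)Rx,$$
*with real $b,v,L,R$ such that $\mathbf 1'v=0$ and $\mathbf 1'L=0$.*

*Proof.* The hypothesis is a polynomial identity in $(z,\chi)$. At a generic point it says that $B$ lies in the tangent space of $\mathcal V$, which is the range of $dT$. By homogeneity and continuity, $(0,B)\in A\mathcal T(z,x)$ wherever $zx'\neq0$ and $A$ is injective on $\mathcal T(z,x)$. At these points $(0,B)=A\tilde B$ for a unique $\tilde B\in\mathcal T(z,x)$, which is holomorphic in $(z,x)$.

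By (R3) and Hartogs' extension theorem, $\tilde B$ extends to an entire map. By uniqueness it is real and has the same homogeneity as $B$, so it is a polynomial of degrees $(i,j)$. For nonzero $z$ and $x$, it satisfies
$$u'\tilde B(z,x)y=0\quad\text{whenever }u'z=y'x=0.$$

For degrees $(0,0)$ this gives $\tilde B=0$. For $(1,0)$, each column of $\tilde B(z)$ is linear in $z$ and proportional to $z$, so $\tilde B=zb'$. Likewise $\tilde B=vx'$ for $(0,1)$. For $(1,1)$, view $u'\tilde By$ as a bilinear form in $zu'$ and $xy'$. Traceless matrices of rank one span all traceless matrices, so the form vanishes when both arguments are traceless. Hence $\tilde B=Lzx'+z(Rx)'$ for some square matrices $L$ and $R$.

Finally, $A_0\tilde B=0$. This gives $b_0=0$ and $\mathbf 1'v=0$. In the last case it gives $\mathbf 1'L=t\mathbf 1'$ and $(Rx)_0=-tx_0$ for a scalar $t$, and we replace $(L,R)$ by $(L-tI,R+tI)$. Dropping the zero entry of $b$ and the zero row of $R$ gives the stated forms. ∎

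#### Dirichlet means

By the aggregation property of the Dirichlet law, the distribution of $\Theta=\sum_jZ_j\theta_j$ depends only on $H=\sum_j\alpha_j\delta_{\theta_j}$. We write $\mathbb E_H$ for its expectation. We may take $Z_j=G_j/\sum_lG_l$ with independent $G_j\sim\mathrm{Gamma}(\alpha_j)$. Replacing $G_j$ by $G_j/u_j$ gives, for positive $u$,
$$\mathbb E[(u'Z)^{-a}h(Z)]=\prod_ju_j^{-\alpha_j}\ \mathbb Eh(Z^u),\qquad Z^u_j=\frac{Z_j/u_j}{\sum_lZ_l/u_l}. \tag{A1}$$

Adding $t\delta_\theta$ to $H$ replaces $\Theta$ by $(1-r)\Theta+r\theta$, with an independent $r\sim\mathrm{Beta}(t,a)$. Let $\mu_a(dr)=r^{-1}(1-r)^{a-1}dr$. For smooth $f$, the right derivative of $\mathbb E_{H+t\delta_\theta}f(\Theta)$ at $t=0$ is therefore
$$\Gamma_H(\theta)=\int_0^1\mathbb E_H\big[f((1-r)\Theta+r\theta)-f(\Theta)\big]\mu_a(dr). \tag{A2}$$
This is continuous in the weights. Write $\Gamma_0=\Gamma_{H^0}$. Differentiating under the integral, and noting that $r^m\mu_a(dr)$ is proportional to the $\mathrm{Beta}(m,a)$ law, we get
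$$\nabla\Gamma_0(\theta_k^0)=\frac{\mathbb E[Z^0_k\nabla f(\Theta^0)]}{\alpha_k^0},\qquad\nabla^2\Gamma_0(\theta_k^0)=\frac{\mathbb E[(Z^0_k)^2\nabla^2f(\Theta^0)]}{\alpha_k^0(\alpha_k^0+1)}. \tag{A3}$$

**Lemma A.3.** *If $Z\sim\mathrm{Dir}(\alpha)$ with all $\alpha_j>0$, and $\sum_jZ_j\ell_j\sim\mathrm{Dir}(\alpha^0)$, then $\sum_j\alpha_j\delta_{\ell_j}=\sum_k\alpha^0_k\delta_{e_k}$.*

*Proof.* Each $\ell_j$ lies in the support, which is the unit simplex $\mathcal S$. By (A1) and analytic continuation, for $\operatorname{Im}t>0$,
$$\prod_j(t-\ell_{jk})^{-\alpha_j}=\mathbb E(t-Z_k^0)^{-a}.$$
The density of $Z^0_k$ is analytic on $(0,1)$. Indenting the contour of integration downward shows that the right side stays bounded as $t$ approaches any point of $(0,1)$ from above. Hence every $\ell_{jk}$ is $0$ or $1$, and every $\ell_j$ is a vertex. The aggregation property then identifies the weights. ∎

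For $\ell\in\mathcal A$ and smooth $f$ on $\mathcal A$, let $\gamma_\ell(f)$ denote (A2) with $H=\sum_k\alpha_k^0\delta_{e_k}$ and $\theta=\ell$.

**Lemma A.4.** *Consider the compactly supported distribution on $\mathcal A$ given by the finite sums*
$$\Lambda_Z(f)=\sum_i\beta_i\gamma_{\ell_i}(f)+\sum_k\mathbb E[Z^0_k\,\partial_{b_k}f(Z^0)]+\sum_j\mathbb E[(Z^0_{k(j)})^2\,\partial^2_{v_j}f(Z^0)].$$
*Suppose that the $\ell_i$ are distinct, that $\beta_i\ge0$ unless $\ell_i$ is a vertex, and that $\mathbf 1'b_k=\mathbf 1'v_j=0$. If $\Lambda_Z$ is supported in an algebraic set $\mathcal W$ that contains no vertex, then all $\beta_i$, $b_k$ and $v_j$ vanish.*

*Proof.* We first show that $\gamma_\ell$ is a finite, absolutely continuous signed measure. On $\{\min_kz_k\ge\delta\}$, the Dirichlet density and its gradient are $O(\delta^{-C})$. The complement has probability $O(\delta^{\min_k\alpha^0_k})$. For $r\le\delta/C$, the total variation distance between the laws of $(1-r)Z^0+r\ell$ and $Z^0$ is thus $O(r\delta^{-C}+\delta^{\min_k\alpha^0_k})$. Taking $\delta$ to be a small power of $r$ makes this integrable against $\mu_{a_0}$, as required.

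The set $\mathcal W$ is Lebesgue null. Outside $\mathcal S$, $\Lambda_Z$ is a nonnegative absolutely continuous measure, and this measure is nonzero if $\beta_i>0$ for some $\ell_i\notin\mathcal S$. We may therefore assume that all $\ell_i\in\mathcal S$, so that $\Lambda_Z$ is supported in $\mathcal S\cap\mathcal W$.

Take $f_u(z)=(u'z)^{-a_0}$ with $u$ positive. By (A1), after mass $t$ is added at $\ell$, the expectation of $(u'z)^{-a_0-t}$ is $(u'\ell)^{-t}\prod_ku_k^{-\alpha^0_k}$. Differentiating at $t=0$ and using (A1) again gives
$$\gamma_\ell(f_u)=\{\zeta(u)-\log u'\ell\}\prod_ku_k^{-\alpha_k^0},\qquad\zeta(u)=-\mathbb E\log\sum_kZ^0_k/u_k.$$
The other terms follow by differentiating (A1) in $u_k$, with $h=1$. We obtain
$$\Lambda_Z(f_u)\prod_ku_k^{\alpha^0_k}=\sum_i\beta_i\{\zeta(u)-\log u'\ell_i\}-\sum_k\alpha^0_k\frac{u'b_k}{u_k}+\sum_j\alpha^0_{k(j)}(\alpha^0_{k(j)}+1)\frac{(u'v_j)^2}{u_{k(j)}^2}.$$

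Let $u_k\downarrow0$ with the other coordinates fixed. Since $e_k\notin\mathcal W$, the function $f_u$ and its derivatives stay bounded near $\mathcal S\cap\mathcal W$. The left side therefore tends to zero. The first sum on the right is $O(|\log u_k|)$. The coefficient of $u_k^{-2}$ must then vanish, so $\sum_{l\ne k}u_lv_{jl}=0$ whenever $k(j)=k$. The $u_l$ are arbitrary and $\mathbf 1'v_j=0$, so $v_j=0$. The coefficient of $u_k^{-1}$ gives $b_k=0$ in the same way.

Now $\Lambda_Z$ is absolutely continuous with null support, so it is zero. Thus $\sum_i\beta_i\log u'\ell_i=\beta\zeta(u)$, where $\beta=\sum_i\beta_i$. For $u=t\mathbf 1-e_1$ with $t>1$,
$$\zeta(u)=\log t+\log(t-1)-\mathbb E\log\{t-(1-Z_1^0)\}.$$
Expanding in $1/t$ and comparing moments gives
$$\sum_i\beta_i\delta_{\ell_{i1}}=\beta\{\delta_0+\delta_1-\mathrm{Law}(1-Z_1^0)\}.$$
The last law has no atoms, so $\beta=0$. Finally, take $u=t\mathbf 1-y$, where the numbers $y'\ell_i$ are distinct. The same expansion gives $\sum_i\beta_i\delta_{y'\ell_i}=0$. ∎

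#### An expansion around the truth

Let $M\ge M_0$ and suppose that $D_\tau$ is small. Put $\Phi^+=(\Phi^{0\prime}\Phi^0)^{-1}\Phi^{0\prime}$, $U=\Phi^+\bar\Phi$ and $e=|\bar\Sigma-\Sigma^0|$. Then $UU'=I+O(e)$. By the polar decomposition, we may rotate so that $U=[(UU')^{1/2},0]$. Write $\bar\Phi=[\Phi^0+E,\Psi]$.

We have $(\Phi^0+E)(UU')^{1/2}=\bar\Sigma\Phi^{+\prime}=\Phi^0+O(e)$, so $E=O(e)$, and then $\Psi\Psi'=O(e)$. The reverse bound on $e$ is immediate. Hence
$$\Phi^+E\text{ is symmetric},\qquad\Phi^+\Psi=0,\qquad|E|+|\Psi|^2\asymp|\bar\Sigma-\Sigma^0|. \tag{A4}$$

Let $f$ be smooth and invariant under rotations. Put $\bar H=\sum_k\bar\alpha_k\delta_{\bar\theta_k}$, $H_t=(1-t)\bar H+tH$ and $\bar\Gamma=\int_0^1\Gamma_{H_t}dt$. Integrating (A2) along this segment gives
$$\mathbb E_Hf-\mathbb E_{\bar H}f=\sum_j\alpha_j\Big\{\bar\Gamma(\theta_j)-\bar\Gamma(\bar\theta_{k(j)})-\mathbb 1_{j\text{ near}}\nabla\bar\Gamma(\bar\theta_{k(j)})[\theta_j-\bar\theta_{k(j)}]\Big\}. \tag{A5}$$
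The gradient terms may be inserted because they sum to zero, by the definition of $\bar\theta_k$. Similarly, with $\bar Z\sim\mathrm{Dir}(\bar\alpha)$,
$$\mathbb E_{\bar H}f-\mathbb E_{H^0}f=\sum_k(\bar\alpha_k-\alpha^0_k)\tilde\Gamma(\theta^0_k)+\mathbb E\big[f(\bar\theta(\bar Z))-f(\theta^0(\bar Z))\big], \tag{A6}$$
where $\tilde\Gamma$ is the average of (A2) along the segment from $H^0$ to $\sum_k\bar\alpha_k\delta_{\theta^0_k}$.

Since $f$ is even in the last $M-M_0$ columns, the Taylor expansion of the last term has no part that is linear in $\Psi$ alone. Also,
$$\sum_{j\text{ near}}\alpha_j|\theta_j-\bar\theta_{k(j)}|^2\le\sum_{j\text{ near}}\alpha_j|\Delta_j|^2\le D_\tau/\log2. \tag{A7}$$
So if all features are near, and a convex set $\mathcal C$ contains the fitted and true features, then
$$|\mathbb E_Hf-\mathbb E_{H^0}f|\le CD_\tau\sup_{\mathcal C}(|\nabla f|+|\nabla^2f|). \tag{A8}$$

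#### The main argument

Choose real functions $g_1,g_2,\dots$ with compactly supported Fourier transforms that are dense in the Schwartz space. If the theorem fails, there are parameters $\omega_n$ with
$$\max_{l\le n}|\mathbb E_{\omega_n}g_l(X)-\mathbb E_0g_l(X)|<n^{-1}\min\{1,\min_\tau D_\tau(\omega_n)\}. \tag{A9}$$
In particular, the law of $X$ under $\omega_n$ converges weakly to that of $X^0$. We pass to subsequences freely and usually suppress $n$.

**Step 1: the parameters approach the truth.** For each $C$, $\Pr(|\theta\xi|\le C)\to0$ as $|\theta|\to\infty$. Hence the laws of $\Theta$ are tight. Let $\Theta_\infty$ be a weak limit, so that $\Theta_\infty\xi\sim X^0$.

We will use the following observation. Suppose that $\Theta_\infty\sim\theta(U)$, where $\theta$ is affine and $U$ has Zariski dense support in an affine space. Apply Lemma A.1 to $\theta(u)\xi$. Since $T$ is invertible off $\mathcal V_*$, the pair $(\ell,\tilde\chi)$ has the law of $(Z^0,\chi^0)$. A nonconstant affine function of $\chi$ is unbounded, so $\ell$ is a function of $u$. Then $\tilde\chi(\chi)$ is standard normal, so $\tilde\chi$ is linear with orthonormal rows. Thus $M\ge M_0$ and, after a rotation,
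$$\theta(u)=\theta^0(\ell(u)),\qquad\ell(U)\sim\mathrm{Dir}(\alpha^0). \tag{A10}$$

Suppose that $a\to0$. The densities of the independent variables $\log G_j$ tend uniformly to zero. With probability tending to one, a single term of $\sum_jG_j(1,\theta_j)$ then exceeds all the others in norm by any fixed factor. This sum has the direction of $(1,\Theta)$, so $\Theta_\infty$ takes at most $K$ values. The irreducible set $\mathcal V$ is then a finite union of affine spaces, and hence a single one. Lemma A.1, with $u$ ranging over one point, rules this out.

Suppose that $a\to\infty$. Then $\sum_jG_j\theta_j/a$ converges in law to $\Theta_\infty$. The independent terms of a tight sum are tight after centering, and each term here lies on a line. So $\Theta_\infty$ is an affine function of independent, nondegenerate, infinitely divisible real variables $U_j$. Each $U_j$ has unbounded support. Hence (A10) applies, but $\ell(U)$ is either constant or unbounded. This is a contradiction.

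Therefore $a$ has a limit in $(0,\infty)$, and $\sum_jG_j\theta_j$ is tight. Its characteristic functions are equicontinuous at zero. At the point $t\theta_j/|\theta_j|$, their modulus is at most $(1+t^2|\theta_j|^2)^{-\alpha_j/2}$. If $|\theta_j|\to\infty$, letting $n\to\infty$ and then $t\to0$ shows that $\alpha_j\log|\theta_j|\to0$. In that case $\mathbb Ee^{-G_j|\theta_j|}\to1$, so $G_j\theta_j\to0$ in probability.

Thus $\Theta_\infty$ is the Dirichlet mean of the limits of the bounded features. Apply (A10) and Lemma A.3 to those with positive limiting weight. After a rotation, the limiting measure equals $H^0$. In particular, $K\ge K_0$ and $M\ge M_0$.

Call a feature *merging* if it converges to a true feature, *stray* if it has another finite limit $\theta_j^*$, and *escaping* if $|\theta_j|\to\infty$. Put the features that converge to $\theta^0_k$ in group $k$, and put the stray and escaping features in group 1. For this grouping, $D_n=D_\tau(\omega_n)$ tends to zero, and it is positive by (A9).

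Now apply the rotations that give (A4). They converge to a rotation that fixes the true features, so the three types are preserved. We may assume that the leaders and the set of near features do not depend on $n$.

**Step 2: the limiting equation.** By (A4), (A7) and the definition of $s_j$, we may assume that the following limits exist and are finite:
$$\frac{\bar\alpha-\alpha^0}{D_n}\to\dot\alpha,\qquad\frac{[\bar\nu-\nu^0,E]}{D_n}\to\dot\theta=[\dot\nu,\dot E],\qquad\frac{\Psi}{\sqrt{D_n}}\to[\psi_1,\dots,\psi_{M-M_0}],$$
$$\Big\{\frac{\alpha_j}{2\alpha^0_{k(j)}(\alpha^0_{k(j)}+1)D_n}\Big\}^{1/2}(\theta_j-\bar\theta_{k(j)})\to\rho_j\quad(j\text{ merging}),$$
$$\frac{\alpha_j}{D_n}\to w_j\quad(j\text{ stray}),\qquad\sum_{j\text{ escaping}}\frac{\alpha_j\log|\theta_j|}{D_n}\to w_\infty.$$
For a merging surplus feature $j$ with leader $j'$, we have $s_j\le2\alpha_j|\theta_j-\bar\theta_{k(j)}|^2+2\alpha_{j'}|\theta_{j'}-\bar\theta_{k(j)}|^2$. So if all the limits were zero, every term of $D_n$ would be $o(D_n)$. Hence at least one limit is nonzero. We will contradict this.

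For a Schwartz function $g$, take $f(\theta)=\mathbb Eg(\theta\xi)$. This function has bounded derivatives and vanishes at infinity. By the argument of Step 1, the law of $\Theta$ under each $H_t$ converges to that of $\Theta^0$. Hence $\nabla\bar\Gamma$ and $\nabla^2\bar\Gamma$ converge locally uniformly to $\nabla\Gamma_0$ and $\nabla^2\Gamma_0$. For an escaping feature,
$$\bar\Gamma(\theta_j)-\bar\Gamma(\bar\theta_1)=\int_0^1\!\!\int_0^1\mathbb E_{H_t}\big[f((1-r)\Theta+r\theta_j)-f((1-r)\Theta+r\bar\theta_1)\big]\mu_a(dr)\,dt.$$
The ranges $r<1/|\theta_j|$ and $r>1/2$ contribute $O(1)$. On the remaining range, substitute $r=|\theta_j|^{-s}$. By dominated convergence, the whole expression divided by $\log|\theta_j|$ tends to $-\mathbb Eg(X^0)$.

It follows from (A3), (A5) and (A6) that $\{\mathbb E_{\omega_n}g(X)-\mathbb E_0g(X)\}/D_n$ converges to
$$\begin{aligned}\Lambda(g)={}&\sum_k\dot\alpha_k\Gamma_0(\theta^0_k)+\mathbb E\,\nabla g(X^0)[\dot\theta(Z^0)\xi^0]-w_\infty\mathbb Eg(X^0)\\&+\frac12\sum_m\mathbb E\,\nabla^2g(X^0)[\psi_m(Z^0)]^{2}+\sum_{j\text{ merging}}\mathbb E\,(Z^0_{k(j)})^2\nabla^2g(X^0)[\rho_j\xi]^{2}\\&+\sum_{j\text{ stray}}w_j\Big\{\Gamma_0(\theta_j^*)-\Gamma_0(\theta^0_1)-\mathbb 1_{j\text{ near}}\nabla\Gamma_0(\theta_1^0)[\theta_j^*-\theta_1^0]\Big\}.\end{aligned}$$
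Here $\xi^0$ consists of the first $M_0+1$ coordinates of $\xi$, and $\nabla^2g[y]^2=y'\nabla^2g\,y$.

By (A9), $\Lambda(g_l)=0$ for all $l$. By continuity, $\Lambda$ vanishes on the Schwartz space. All the random vectors involved have moments of every order, so a cutoff argument shows that $\Lambda$ also vanishes on polynomials. Taking $g=1$ gives $w_\infty=0$.

**Step 3: the surplus terms stay on $\mathcal V$.** Take $g=|Q|^2$ with $Q\in\mathcal I$. At real points of $\mathcal V$, both $g$ and $\nabla g$ vanish, and $\nabla^2g[y]^2=2|\nabla Q\cdot y|^2$. Only the second line of $\Lambda(g)$ and the terms $w_j\Gamma_0(\theta_j^*)$ remain. They are all nonnegative, so each is zero. We consider them in turn.

Lemma A.2 gives $\psi_m=\Phi^0b$ for some $b$. Since $\Phi^+\psi_m=0$ by (A4), we get $\psi_m=0$.

The last $M-M_0$ coordinates of $\xi$ are independent of $(Z^0,\xi^0)$. So Lemma A.2 applies separately to the first $M_0+1$ columns of $\rho_j$ and to each later column. It gives $\rho_j=\theta^0(v_j)$ with $\mathbf 1'v_j=0$.

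If $w_j>0$, then $\{\theta^0(z)+r\theta^*_j\}\xi\in\mathcal V$ for all $\chi$ and all $(z,r)$ with $\mathbf 1'z+r=1$. Apply Lemma A.1 with $u=(z,r)$. Comparison at $r=0$ shows that $\ell$ is a function of $u$ and that $\tilde\chi$ is the projection on the first $M_0$ coordinates. Setting $(z,r)=(0,1)$ gives $\theta_j^*=\theta^0(\ell_j)$ for some $\ell_j\in\mathcal A$. Since $j$ is stray, $\ell_j$ is not a vertex.

**Step 4: reduction to the allocations.** Every term of $\Lambda(g)$, except the one containing $\dot\theta$, now depends on $g$ only through $h=g\circ T$. Take $g=Q\tilde g$ with $Q\in\mathcal I$ and $\tilde g\in C_c^\infty$. Then $h=0$, and so
$$\mathbb E\big[\tilde g(X^0)\,\nabla Q(X^0)\cdot\dot\theta(Z^0)\xi^0\big]=0.$$
The pair $(Z^0,\chi^0)$ is almost surely a function of $X^0$. Hence the hypothesis of Lemma A.2 holds, and $\dot\theta(z)x=\theta^0(Lz)x+\Phi^0(z)Rx$.

Write $R=[R_0,R_1]$, where $R_0$ is the first column. The term containing $\dot\theta$ equals $\mathbb E[\nabla_zh\cdot LZ^0+\nabla_\chi h\cdot R\xi^0]$. Let $\varphi$ be the standard normal density on $\mathbb R^{M_0}$. Gaussian integration by parts gives
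$$\Lambda(g)=\big\langle\Lambda_Z\otimes\varphi+\mathrm{Dir}(\alpha^0)\otimes(Q_R\varphi),\ h\big\rangle,\qquad Q_R(\chi)=\chi'R_0+\chi'R_1\chi-\operatorname{tr}R_1. \tag{A11}$$
Here $\Lambda_Z$ has the form given in Lemma A.4, with the vectors $v_j$ of Step 3. Its coefficient at a point $\ell$ that is not a vertex is $\sum_{j:\ell_j=\ell}w_j$. If all $w_j$ vanish, its coefficient at $e_k$ is $\dot\alpha_k$, and $b_k=Le_k$.

The map $T$ embeds the real simple points properly in $\mathbb R^P\setminus\mathcal V_*$ and sends all other points into $\mathcal V_*$. So every smooth $h$ with compact support among the simple points equals $g\circ T$ for some $g\in C_c^\infty$. The distribution in (A11) therefore vanishes on the simple points.

Consider a product of open sets that consists of simple points and lies over the interior of $\mathcal S$. Testing there with products of a function of $z$ and a function of $\chi$ shows that $Q_R$ is constant. It has mean zero, so $Q_R=0$. Thus $R_0=0$ and $R_1$ is skew-symmetric.

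It follows that $\Lambda_Z$ vanishes near each $z$ for which some $(z,\chi)$ is simple. The other points $z$ form an algebraic set, which contains no vertex by (R2). Lemma A.4 now gives $w_j=0$ and $v_j=0$, and then $\dot\alpha=0$ and $L=0$.

We are left with $\dot\nu=0$ and $\dot E=\Phi^0R_1$. By (A4), $R_1=\Phi^+\dot E$ is symmetric, so $R_1=0$. All the limits in Step 2 are zero, which is the required contradiction. ∎

### A.3 Proof of Lemma 3.1

**Prior mass.** We first find the volume of $\{\bar\Phi:|\bar\Phi\bar\Phi'-\Sigma^0|\le\epsilon\}$. After a linear change of rows, we may assume that $\Phi^0$ is $I_{M_0}$ stacked on zeros. Let $U$ be the first $M_0$ rows of $\bar\Phi$. The map $U\mapsto UU'$ is a submersion where $UU'=I$, so the condition $UU'=I+O(\epsilon)$ has volume of order $\epsilon^{M_0(M_0+1)/2}$.

Given $U$, each of the other $K_0P-M_0$ rows must be $O(\epsilon)$ in the row space of $U$ and $O(\epsilon^{1/2})$ in its orthogonal complement. With small enough constants, these conditions are also sufficient. Including $\bar\alpha$, $\bar\nu$ and $\sigma^2$, we obtain a volume of order $\epsilon^{d_1}$, where
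$$d_1=d_0+(M-M_0)(K_0P-M_0)/2.$$

For a Borel set $I$, define
$$v_I(\epsilon)=\int_{I\cap(0,2a_0)}x^{c-1}\min\{1,(\epsilon/x)^{d/2}\}\,dx,$$
and write $v$ when $I=(0,\infty)$. Direct integration gives $v(\epsilon)\asymp\epsilon^{\min(c,d/2)}\{\log(1/\epsilon)\}^{\mathbb 1\{c=d/2\}}$. Thus $\mathcal M(\epsilon)\asymp\epsilon^{d_1}v(\epsilon)^J$.

Let $\mathcal D_\tau(\epsilon)$ be the set on which $\tau$ is a grouping and $|\sigma^2-\sigma_0^2|+D_\tau\le\epsilon$. Fix the set of near features. Replace the leaders' parameters by $(\bar\alpha,\bar\theta)$, and replace each near surplus $\theta_j$ by $\Delta_j$. This change of variables has Jacobian one.

On $\mathcal D_\tau(\epsilon)$, the leaders' weights and $a$ are bounded away from $0$ and $\infty$. The prior density of $\alpha$ is therefore of order $\prod_{j\text{ surplus}}\alpha_j^{c-1}$. The near features lie in a fixed compact set, where their prior densities are of order one.

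For a near surplus feature, $s_j\le\epsilon$ confines $\Delta_j$ to a ball with volume of order $\min\{1,(\epsilon/\alpha_j)^{d/2}\}$. For any other surplus feature it forces $\alpha_j\le\epsilon/\log2$, and we bound the integral over $\theta_j$ by one. Hence $\Pi(\mathcal D_\tau(\epsilon))\le C\mathcal M(\epsilon)$. More generally, for a surplus feature $j$ and $\epsilon'\le\epsilon$,
$$\Pi\big(\mathcal D_\tau(\epsilon),\ s_j\le\epsilon',\ \alpha_j\in I\big)\le C\mathcal M(\epsilon)\,v_I(\epsilon')/v(\epsilon). \tag{A12}$$
Summing over the finitely many $\tau$ gives the upper bound in (1).

For the lower bound, fix $\tau$ and a small $\delta>0$. Let $\mathcal B(\epsilon)$ be the part of $\mathcal D_\tau(\epsilon)$ on which all $|\Delta_j|\le\delta$. It contains every parameter whose surplus weights are at most $\min_k\alpha_k^0/(2K)$, whose $|\Delta_j|$ are at most $\delta$, and for which each term of $|\sigma^2-\sigma_0^2|+D_\tau$ is at most $\epsilon/(K+4)$. The same integration gives $\Pi(\mathcal B(\epsilon))\ge C_\delta^{-1}\mathcal M(\epsilon)$.

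**Kullback–Leibler divergence.** Let $\omega\in\mathcal B(\epsilon)$, with $\epsilon$ small relative to $\delta$. After the rotation in (A4), all features lie in the $3\delta$-neighborhood $\mathcal C$ of $\theta^0(\mathcal S)$. Let $k_i(y\mid\theta,\sigma^2)$ be the normal density of $Y_i$ given $\Theta_i=\theta$, and put
$$k_i^*(y)=\max_{z\in\mathcal S}k_i(y\mid\theta^0(z),\sigma_0^2)\le Ce^{-|y|^2/C}.$$
The function $\log k_i$ is quadratic in $y$. Its coefficients are smooth in $(\theta,\sigma^2)$, uniformly in $i$. Apply (A8) to $f=k_i(y\mid\cdot,\sigma^2)$, and apply the mean value theorem in $\sigma^2$. This gives
$$|p_{\omega,i}(y)-p_{0,i}(y)|\le C\epsilon(1+|y|)^4e^{C\delta|y|^2}k_i^*(y),$$
where $C$ does not depend on $\delta$.

The group totals of $Z_i$ have law $\mathrm{Dir}(\bar\alpha)$. So $\Theta_i$ falls within $4\delta$ of any given point of $\theta^0(\mathcal S)$ with probability at least $C_\delta^{-1}$. Hence $p_{\omega,i}(y)\ge C_\delta^{-1}e^{-C\delta|y|^2}k_i^*(y)$. For a sufficiently small fixed $\delta$, we conclude that
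$$\mathrm{KL}(p_{0,i},p_{\omega,i})\le\int\frac{(p_{0,i}-p_{\omega,i})^2}{p_{\omega,i}}\le C_\delta\,\epsilon^2.\qquad∎$$

### A.4 Proof of Theorem 3.2

We use the testing method of Bayesian asymptotics (Ghosal and van der Vaart, 2017). Put $\epsilon_N=N^{-1/2}$ and $L_N(\omega)=\prod_i(p_{\omega,i}/p_{0,i})(Y_i)$.

**Lower bound.** On $\mathcal B(\epsilon_N)$, we have $\mathbb E_0(\log L_N)_-\le\sum_i\mathrm{KL}(p_{0,i},p_{\omega,i})+1\le C$. By Jensen's inequality for the prior conditioned on this set, followed by Markov's inequality,
$$\log\int L_N\,d\Pi\ge\log\mathcal M(\epsilon_N)-O_P(1). \tag{A13}$$

**Upper bound.** Let $W_i=(S_iS_i')^{-1}$. Then $\hat X_i=W_iS_iY_i$ equals $X_i$ plus independent $\mathcal N(0,\sigma^2W_i)$ noise. Write the functions of Theorem 2.2 as $g_l(x)=\int e^{\mathrm it'x}\hat g_l(t)\,dt$, and define
$$g_{il}(x)=\int e^{\mathrm it'x+\sigma_0^2t'W_it/2}\,\hat g_l(t)\,dt.$$
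Since $\hat g_l$ has compact support, these functions are uniformly bounded, and
$$|\mathbb E_\omega g_{il}(\hat X_i)-\mathbb E_\omega g_l(X)|\le C\min\{1,|\sigma^2-\sigma_0^2|\}.$$

Since $n_i>P$, there is a unit vector $u_i$ with $S_iu_i=0$. It satisfies $\mathbb E_\omega\cos(u_i'Y_i)=e^{-\sigma^2/2}$, which differs from its true value by at least a multiple of $\min\{1,|\sigma^2-\sigma_0^2|\}$. Let $\bar h$ be the average over $i$ of the vectors with coordinates $\cos(u_i'Y_i)$ and $g_{il}(\hat X_i)$. Theorem 2.2 gives $|\mathbb E_\omega\bar h-\mathbb E_0\bar h|\ge\kappa D(\omega)$ for all $\omega$ and $N$, with a new $\kappa>0$.

For a fixed large $t$, the event $\mathcal E_N=\{|\bar h-\mathbb E_0\bar h|\le t\epsilon_N\}$ has true probability close to one, uniformly in $N$. After decreasing $\kappa$, Hoeffding's inequality gives $\Pr_\omega(\mathcal E_N)\le C_te^{-\kappa ND(\omega)^2}$. Let $\epsilon_0$ be small enough for Lemma 3.1. By Fubini's theorem, every measurable set $B$ satisfies
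$$\mathbb E_0\Big[\mathbb 1_{\mathcal E_N}\int_BL_N\,d\Pi\Big]\le C_t\sum_{1\le m\le\epsilon_0/\epsilon_N}e^{-\kappa(m-1)^2}\,\Pi(B,\ D\le m\epsilon_N)+C_te^{-\kappa\epsilon_0^2N/4}. \tag{A14}$$

By Lemma 3.1, $\Pi(D\le m\epsilon_N)\le Cm^{2\lambda}\mathcal M(\epsilon_N)$ in this sum. Taking $B$ to be the whole space gives $\int L_N\,d\Pi=O_P(\mathcal M(\epsilon_N))$. Together with (A13), this proves the expansion.

If $K<K_0$ or $M<M_0$, then $D$ is bounded away from zero. So $\Pr_\omega(\mathcal E_N)$ is exponentially small, uniformly in $\omega$, and the same use of Fubini's theorem proves the second claim. ∎

### A.5 Proof of Theorem 3.3

Suppose that events $B_{N,\eta}$ satisfy, for each fixed $m$,
$$\lim_{\eta\downarrow0}\limsup_{N\to\infty}\frac{\Pi(B_{N,\eta},\ D\le m\epsilon_N)}{\mathcal M(\epsilon_N)}=0. \tag{A15}$$
Outside an event of arbitrarily small probability, $\mathcal E_N$ holds and, by (A13), the denominator of the posterior is at least a multiple of $\mathcal M(\epsilon_N)$. Then (A14) and dominated convergence in $m$ give $\lim_{\eta\downarrow0}\limsup_N\mathbb E_0\Pi_N(B_{N,\eta})=0$.

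The events $\{D>\epsilon_N/\eta\}$ clearly satisfy (A15). By (A12) and the order of $v$, so do the events that some surplus $s_j$ is below $\eta\epsilon_N$. This proves the first assertion.

By (A12), the events that some surplus $\alpha_j$ lies in a set $I$ satisfy (A15) whenever $\limsup_Nv_I(m\epsilon_N)/v(\epsilon_N)$ tends to zero with $\eta$. Direct integration gives the following bounds on this upper limit.

| Regime | Set $I$ | Bound |
|---|---|---|
| $c<d/2$ | $(0,\eta\epsilon_N)\cup(\epsilon_N/\eta,\infty)$ | $C_m(\eta^c+\eta^{d/2-c})$ |
| $c>d/2$ | $(0,\eta)$ | $C_m\eta^{c-d/2}$ |
| $c=d/2$ | $(0,\epsilon_N^{1-\eta})\cup(\epsilon_N^\eta,\infty)$ | $C_m\eta$ |

Since $a$ concentrates at $a_0$, these bounds prove all the statements about $\pi_j$.

If $c>d/2$, then $\alpha_j$ has exact order one and $s_j$ has exact order $N^{-1/2}$, so $|\Delta_j|$ has exact order $N^{-1/4}$. If $c<d/2$, the leaders are the $K_0$ heaviest features with posterior probability tending to one. Their parameters differ from $(\bar\alpha,\bar\theta)$ by at most $C\sum_{j\text{ surplus}}\alpha_j$, which has order at most $N^{-1/2}$. ∎

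### A.6 Proof of Corollary 3.4

By (R1), $\Phi_1^0$ has rank $M_0$, so $K_0P>M_0$. Hence $\lambda(K,M)$ is strictly increasing in both arguments, and part 1 follows from Theorem 3.2. Part 2 follows from part 1 of Theorem 3.3 and Weyl's inequality for eigenvalues.

For part 3 we use Doob's argument, as Miller (2023) did for mixtures. Let $\mathcal L$ be the set of laws of $X$ that have orders $(K_0,M_0)$ and features outside the algebraic set of Lemma 2.1. This set is $\sigma$-compact, and hence measurable. By Theorem 2.2, a parameter of any other order can have its law in $\mathcal L$ only if two features coincide or $\Phi$ is rank deficient. Both events have prior probability zero. So, up to a null set, the event $\{(K,M)=(K_0,M_0)\}$ equals the event that the law of $X$ is in $\mathcal L$.

By the strong law of large numbers, the infinite sequence of curves determines $\sigma^2$ from the $u_i'Y_i$, and then the characteristic function of $X$ from the $\hat X_i$. By martingale convergence, the posterior probability of $(K_0,M_0)$ tends to the indicator of that event, almost surely under the joint law of parameters and data. The prior given $(K_0,M_0)$ has a positive density, so the claim follows. ∎

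### A.7 Proof of Theorem 4.1

Define $D$ without the terms in $\Sigma$ and $\sigma^2$. Use a multiple of the Euclidean norm for which the true topics are at distance more than 3 from the boundary of the simplex. When $D_\tau$ is small, the near topics then lie in a compact subset of the open simplex.

We first prove the inverse bound, now with $g_1,g_2,\dots$ enumerating the monomials. Suppose that (A9) holds. The topics are bounded, so none escapes, and convergence of moments implies weak convergence. If $a\to0$, the limit has finite support. If $a\to\infty$, it is constant. Neither is possible. Each limiting topic with positive weight lies in the support of $X^0$, so it has the form $\theta^0(\ell_j)$. By affine independence, Lemma A.3 applies and completes Step 1.

Step 2 holds with $f=g$ and without $E$, $\Psi$ and $w_\infty$. The functional $\Lambda$ has compact support and vanishes on polynomials, so it is zero.

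Now $\mathcal V$ is the affine hull of the true topics, and $T$ is an affine isomorphism onto it. Let $Q$ be an affine function that vanishes on $\mathcal V$. Taking $g=Q^2$ gives $\rho_j=\theta^0(v_j)$ with $\mathbf 1'v_j=0$, and $\theta_j^*=\theta^0(\ell_j)$ whenever $w_j>0$. Taking $g=Q\tilde g$ then gives $\dot\theta(z)=\theta^0(Lz)$ with $\mathbf 1'L=0$. Hence $\Lambda(g)=\Lambda_Z(g\circ T)$. Lemma A.4, with $\mathcal W$ empty, shows that all the limits vanish, which is a contradiction.

The inverse bound therefore holds with finitely many monomials. Let $n_*$ be their largest degree over $K\le K_{\max}$. Each of these monomials in $X_i$ is the conditional probability that document $i$ begins with a specified string of words. The indicators of these events provide the bounded statistics needed in Section A.4.

The prior mass calculation of Section A.3 holds with $d_1=d_0=K_0(P+1)$. The probability of any document is the expectation of a polynomial of degree at most $n_{\max}$ in $X_i$. It is positive at the truth, and by (A8) it changes by $O(\epsilon)$ on $\mathcal B(\epsilon)$. The Kullback–Leibler divergence is thus $O(\epsilon^2)$ on that set. The remaining arguments of Sections A.4 and A.5, and those for parts 1 and 2 in Section A.6, apply without change. ∎
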